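\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Theo}{Theorem}
\newtheorem*{Ques}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\clk}{\operatorname{cl.Kdim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

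\begin{document}

\title{Prime Avoidance and Ore Localization at Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a prime avoidance theorem for infinite sets of prime ideals of bounded Goldie rank in a noetherian ring. It applies when the prime factor rings satisfy no polynomial identity of small degree, and it needs no assumption of countability. We use it to localize at infinite cliques in rings which do not contain an uncountable field. In particular, every clique in the group ring of a polycyclic-by-finite group over a commutative noetherian ring is classically localizable. We then draw consequences for minimal injective resolutions.
\end{abstract}

\maketitle

If $R$ is a commutative noetherian ring and $P$ is a prime ideal, the elements outside $P$ can always be inverted. In a noncommutative noetherian ring one must localize at the whole clique $\Omega$ of $P$, and $\Omega$ may be infinite. Write $\C(P)$ for the set of elements which are regular modulo $P$. For rings with the second layer condition, Jategaonkar \cite{JAT} reduced the existence of this localization to a form of prime avoidance, the \textit{intersection condition}: a one-sided ideal which meets $\C(P)$ for each $P\in\Omega$ should meet $\bigcap_{P\in \Omega}\C(P)$.

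The general method for verifying this condition is due to Stafford \cite{ST2} and Warfield \cite{W}. It applies to cliques of bounded Goldie rank in algebras over an uncountable field, and it works because cliques are countable. The assumption on the field was removed by M\"uller \cite{MU} for affine noetherian PI algebras, and by Goodearl \cite{GO} for enveloping algebras of solvable Lie algebras. For group rings of polycyclic-by-finite groups, the other family for which the theory was built, Brown \cite{BR} obtained localizability over uncountable fields. As far as we know, the problem has remained open for $\mathbb{Z}G$ and $\mathbb{Q}G$. These restrictions are inherited by the applications. In Vyas's work on minimal injective resolutions \cite{VY}, localizability is a hypothesis, and the no-holes theorem at an infinite clique outside the FBN case requires uncountably many central units.

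In this paper, we will show that noncommutativity can do the work of the uncountable field.

In \textsection 1, we fix notation and state the results that we quote.

In \textsection 2, we prove the avoidance theorem. The following is a special case of Theorem \ref{avoid}:

\begin{Theo}
Let $R$ be a noetherian ring of classical Krull dimension at most $d$, and let $\Omega$ be any set of prime ideals of Goldie rank at most $n$. Suppose that $R/P$ has characteristic zero for all $P\in \Omega$, or that $R$ is an affine algebra over an infinite field. If no $R/P$ with $P\in\Omega$ satisfies the standard identity of degree $n^{2}d+1$, then $\Omega$ satisfies the intersection condition.
\end{Theo}

Nothing like this is true for commutative rings: the ideal $(x,y)$ of $k[x,y]$ is covered by primes of height one. The reason for the difference is that, far from polynomial identities, singular elements form a set of large codimension. The proof is then a dimension count, in the spirit of Bertini's theorem and of the basic element theory of Eisenbud and Evans \cite{EE}, carried out with Stafford's continuity theorem \cite{ST1}.

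In \textsection 3, we apply this to cliques. Theorem \ref{cliques} is as follows:

\begin{Theo}
Let $R$ be a noetherian ring of finite classical Krull dimension which satisfies the second layer condition. A clique $\Omega$ of bounded Goldie rank is classically localizable in each of the following cases:
\begin{itemize}
\item[a.)] For some $P\in \Omega$, the ring $R/P$ has characteristic zero and is not PI.
\item[b.)] $R$ is affine over an infinite field, and $R/P$ is not PI for some $P\in\Omega$.
\item[c.)] $R$ is affine over an infinite field, and the rings $R/P$, for $P\in \Omega$, satisfy a common standard identity.
\end{itemize}
\end{Theo}

Case c.) is a direct consequence of M\"uller's theorem; the other two are new. Together they cover, for instance, quantum matrices over any field at a parameter which is not a root of unity.

In \textsection 4, we settle the problem for group rings (Theorem \ref{grouprings}):

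\begin{Theo}
Let $K$ be a commutative noetherian ring and $G$ a polycyclic-by-finite group. Then every clique of $KG$ is classically localizable.
\end{Theo}

In \textsection 5, we return to minimal injective resolutions, and prove the no-holes theorem of \cite{VY} without an uncountable field. Like Stafford and Warfield, we do not treat cliques of unbounded Goldie rank; the example in \textsection 6 shows that such cliques exist.

We assume that the reader knows the basic theory of links and the second layer condition, for which we refer to \cite{GW} and \cite{JAT}. All rings have $1$, noetherian means left and right noetherian, and modules are right modules unless we say otherwise. We write $\clk$ for classical Krull dimension and $s_{m}$ for the standard polynomial of degree $m$.

\section{Some Preliminaries and Notation}

\subsection*{Noncommutative Localization}

Let $R$ be a noetherian ring and $P$ a prime ideal. We write $\Q(R/P)$ for the Goldie quotient ring of $R/P$, and $\rank(P)$ for its length. A right ideal $I$ meets $\C(P)$ if and only if $I\Q(R/P)=\Q(R/P)$. For a set $\Omega$ of primes, put $\C(\Omega)=\bigcap_{P\in\Omega}\C(P)$. We say that $\Omega$ satisfies the \textit{intersection condition} if every right ideal, and every left ideal, which meets $\C(P)$ for all $P\in\Omega$ also meets $\C(\Omega)$. By Goldie's theorem, this holds for any finite set of incomparable primes.

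There is a \textit{link} $P\rightsquigarrow Q$ if there is an ideal $A$, with $PQ\subseteq A\subsetneq P\cap Q$, such that $(P\cap Q)/A$ is torsionfree both as a left $R/P$-module and as a right $R/Q$-module. The \textit{cliques} are the connected components of the graph of links.

\begin{definition}
A clique $\Omega$ is \textit{classically localizable} if $X=\C(\Omega)$ is a left and right Ore set and the following hold:
\begin{itemize}
\item[a.)] The left or right primitive ideals of $R_{X}$ are exactly the $P_{X}$ with $P\in\Omega$, and each $R_{X}/P_{X}$ is artinian.
\item[b.)] The injective hull of each simple left or right $R_{X}$-module is the union of its socle series.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 7.1.5]{JAT}, \cite[Chapter 14]{GW}}]\label{jat}
Let $R$ be a noetherian ring which satisfies the second layer condition, and let $\Omega$ be a clique. Then $\clk(R/P)$ is the same for all $P\in \Omega$, and $\Omega$ is classically localizable if and only if it satisfies the intersection condition.
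\end{theorem}

\begin{theorem}[\cite{MU}]\label{muller}
Every clique in an affine noetherian PI algebra over a field is classically localizable.
\end{theorem}

The following facts are well known.

\begin{lemma}\label{links}
Let $P\rightsquigarrow Q$ be a link in a noetherian ring, given by the ideal $A$.
\begin{itemize}
\item[a.)] $P$ and $Q$ contain the same central elements. If $P\neq Q$, these elements lie in $A$.
\item[b.)] $R/P$ is PI if and only if $R/Q$ is PI.
\end{itemize}
\begin{proof}
Put $B=(P\cap Q)/A$. Every nonzero sub-bimodule of $B$ has left annihilator $P$ and right annihilator $Q$. If $z$ is central then $zB=Bz$, so $z\in P$ if and only if $z\in Q$. If moreover $z\in P\setminus A$, the sub-bimodule generated by $z$ has equal left and right annihilators, so $P=Q$. For b.), note that $R/P$ embeds in the endomorphism ring of the finite length $\Q(R/Q)$-module $B\otimes_{R}\Q(R/Q)$, and symmetrically.
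\end{proof}
\end{lemma}

\subsection*{The Patch Topology}

The \textit{patch topology} on $\Spec R$ is generated by the sets $\{P\mid P\supseteq J\}$, for ideals $J$, and by their complements. When $R$ is noetherian it is compact and Hausdorff. All topological terms will refer to this topology. The primes containing $Q$ form a neighbourhood of $Q$, so every prime in the closure of a set $\Omega$ is contained in a member of $\Omega$.

\begin{theorem}[{\cite{ST1}, \cite[Chapter 16]{GW}}]\label{continuity}
If $M$ is a finitely generated module over a noetherian ring $R$, then the function
$$P\longmapsto \operatorname{length}\bigl(M\otimes_{R}\Q(R/P)\bigr)/\rank(P)$$
is continuous on $\Spec R$.
\end{theorem}

Let $\Spec_{n}R$ denote the set of primes of rank at most $n$.

\begin{corollary}\label{clopen}
The set $\Spec_{n}R$ is closed. For any right ideal $I$, the primes $P\in \Spec_{n}R$ such that $I$ meets $\C(P)$ form an open and closed subset of $\Spec_{n}R$. The same is true of the primes $P\in\Spec_{n}R$ with $c\in \C(P)$, for any $c\in R$.
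\begin{proof}
On $\Spec_{n}R$, the functions in Theorem \ref{continuity} take values in the closed discrete set of fractions with denominator at most $n$. If $Q$ lies in the closure of $\Spec_{n}R$, take $M$ to be a uniform right ideal of $R/Q$. Then $1/\rank(Q)$ is such a fraction, so $\rank(Q)\leq n$. For the other statements, take $M=R/I$ and $M=R/cR$.
\end{proof}
\end{corollary}

\subsection*{Prime Ideals in Polynomial Rings}

Let $R[t]=R[t_{1},\dots,t_{s}]$, let $\PP$ be a prime ideal of $R[t]$, and put $Q=\PP\cap R$. Then $Q$ is prime, and it depends continuously on $\PP$. Let $Z$ be the centre of $\Q=\Q(R/Q)$. As $\Q$ is simple, the ideals of $\Q[t]$ are generated by their intersections with $Z[t]$. Localizing at $\C(Q)$, we see that the primes $\PP$ lying over $Q$ correspond, preserving inclusions, to the primes $\mathfrak{p}$ of $Z[t]$. Let $F$ be the field of fractions of $Z[t]/\mathfrak{p}$, and define
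$$e(\PP)=\operatorname{tr.deg}_{Z}F.$$
We will use two observations.

First, let $t_{T}$ be a subset of the variables. It is algebraically independent over $Z$ in $F$ if and only if $\mathfrak{p}\cap Z[t_{T}]=0$, that is, if and only if $\PP\cap R[t_{T}]=Q[t_{T}]$.

Second, $S=\Q(R[t]/\PP)$ is also the Goldie quotient ring of $\Q\otimes_{Z}F$. Thus $F$ is a central subfield of $S$, and elements of $\C(Q)$ become units in $S$. Every $Z$-linear derivation of $F$ extends to a derivation of $S$ which vanishes on the image of $R$.

\subsection*{Connections}

Let $\partial$ be a derivation of a ring $\mathcal{E}$. A \textit{connection} on a left $\mathcal{E}$-module $E$ is an additive map $\nabla:E\rightarrow E$ such that $\nabla(xv)=x\nabla(v)+\partial(x)v$. The next lemma is a variant of the classical fact that derivations preserve radicals in characteristic zero.

\begin{lemma}\label{connection}
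Suppose that $n!$ is invertible in $\mathcal{E}$. If a module $E$ of length at most $n$ has a connection, then so does each of its composition factors.
\begin{proof}
Let $E_{0}$ be a simple submodule. Put $E_{j}=E_{0}+\nabla E_{0}+\dots+\nabla^{j}E_{0}$ and $E_{-1}=0$. For $x\in\mathcal{E}$ we have
$$x\nabla^{j}=\sum_{i=0}^{j}(-1)^{i}\binom{j}{i}\nabla^{j-i}\partial^{i}(x).$$
Hence each $E_{j}$ is a submodule, and $\nabla^{j}$ induces an epimorphism $E_{0}\rightarrow E_{j}/E_{j-1}$. Let $q$ be least with $E_{q+1}=E_{q}$. These epimorphisms are isomorphisms for $j\leq q$, so $q+1\leq n$.

Define $f:E_{0}\rightarrow E_{0}$ by $\nabla^{q+1}v\equiv\nabla^{q}f(v)$ modulo $E_{q-1}$. Multiplying this congruence by $x$ and using the formula above gives
$$f(xv)-(q+1)\partial(x)v=xf(v).$$
Thus $f/(q+1)$ is a connection on $E_{0}$. All composition factors of $E_{q}$ are isomorphic to $E_{0}$, and $\nabla$ induces a connection on $E/E_{q}$. Induction on the length completes the proof.
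\end{proof}
\end{lemma}

\section{Prime Avoidance}

We will work with the following class of sets of primes.

\begin{definition}
A set $\Omega$ of prime ideals in a noetherian ring $R$ is \textit{$n$-admissible} if
\begin{itemize}
\item[1.)] $\rank(P)\leq n$ for all $P\in\Omega$,
\item[2.)] the centre of $R$ has infinite image in $R/P$ for all $P\in\Omega$, and
\item[3.)] either $R$ is a finitely generated algebra over its centre, or the characteristic of each $R/P$, $P\in\Omega$, is zero or greater than $n$.
\end{itemize}
\end{definition}

Conditions 2.) and 3.) are automatic if each $R/P$ has characteristic zero, or if $R$ is affine over an infinite field. They pass from a prime to any smaller prime. So by Corollary \ref{clopen}, the closure of an $n$-admissible set is $n$-admissible.

\subsection*{The Codimension of the Singular Locus}

If $V$ is a subset of a ring and $1\in V$, we write $V^{i}$ for the set of products of $i$ elements of $V$. Our first lemma says that if one matrix coefficient of an irreducible representation is small, then the whole representation is small.

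\begin{lemma}\label{growth}
Let $S$ be a simple artinian ring of length at most $n$, and $F$ a central subfield. Let $V$ be a subset of $S$ containing $1$, and $\Lambda$ the $F$-algebra that it generates. Let $E$ be a composition factor of the $(\Lambda,S)$-bimodule $S$, and take nonzero elements $v\in E$ and $\lambda\in\Hom_{S}(E,S)$. Put $N=n^{2}d+2n-2$. If the elements $\lambda(xv)$, for $x\in V^{N}$, span an $F$-space of dimension at most $d$, then the image of $\Lambda$ in $\End_{S}(E)$ has dimension at most $n^{2}d$.
\begin{proof}
The right $S$-modules $\sum_{x\in V^{i}}xvS$ increase with $i$. If two consecutive ones agree, they form a nonzero sub-bimodule, and so they equal $E$. As $E_{S}$ has length at most $n$, there are $x_{1},\dots,x_{n}\in V^{n-1}$ with $E=\sum_{j} x_{j}vS$. The same argument, applied to the decreasing submodules $\bigcap_{y\in V^{i}}\ker(\lambda y)$, gives $y_{1},\dots,y_{n}\in V^{n-1}$ with $\bigcap_{i}\ker(\lambda y_{i})=0$. Therefore the $F$-linear map
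$$\End_{S}(E)\longrightarrow M_{n}(S),\qquad z\longmapsto\bigl(\lambda(y_{i}zx_{j}v)\bigr)_{i,j}$$
is injective.

For $z\in V^{n^{2}d}$, all the entries lie in the given space of dimension at most $d$. So the image of $V^{n^{2}d}$ in $\End_{S}(E)$ spans a space of dimension at most $n^{2}d$. The spans of the images of $V^{0},V^{1},\dots$ begin with dimension $1$, and they increase strictly until they reach the image of $\Lambda$. The result follows.
\end{proof}
\end{lemma}

The next result is the key step. We use the familiar principle that the derivative of a family of singular maps sends kernel into image.

\begin{proposition}\label{codim}
Let $\Omega$ be a closed $n$-admissible set of primes in a noetherian ring $R$, and let $d\geq 0$. Suppose that no $R/Q$ with $Q\in\Omega$ satisfies $s_{m}$, where $m=n^{2}d+1$. Let $a\in R$, and let $I$ be a right ideal which meets $\C(Q)$ for all $Q\in\Omega$. Then there exist $w_{1},\dots,w_{s}\in I$ such that the element
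$$c=a+t_{1}w_{1}+\dots+t_{s}w_{s}\in R[t]$$
has the following property: if $\PP\in\Spec_{n}R[t]$, $\PP\cap R\in\Omega$ and $c\notin\C(\PP)$, then $e(\PP)\leq s-d-1$.
\begin{proof}
Let $J$ be the ideal generated by the values of $s_{m}$ on $R$. For $Q\in\Omega$ we have $J\not\subseteq Q$, so $J$ meets $\C(Q)$, and hence so does $IJ$. By Corollary \ref{clopen} and compactness, there are $c_{1},\dots,c_{l}\in IJ$ such that each $\C(Q)$, $Q\in\Omega$, contains one of them.

Write each $c_{j}$ as a sum of terms $x\,s_{m}(r_{1},\dots,r_{m})\,y$. Choose a finite set $V\subseteq R$ containing $1$, $a$, and all the elements $x,y,r_{i}$ which occur. If $R$ is finitely generated over its centre, include a set of generators in $V$ as well. Put $N=n^{2}d+2n-2$, and let $w_{1},\dots,w_{s}$ be the elements $c_{j}x$ with $1\leq j\leq l$ and $x\in V^{N}$.

Let $\PP$ be as in the statement, and let $Q$, $Z$, $F$ and $S$ be as in \textsection 1. Let $\Lambda$ be the $F$-subalgebra of $S$ generated by the image of $V$. It contains the images of $c$ and of the $c_{j}$. Since $c$ is not a unit of $S$, it fails to act bijectively on some composition factor $E$ of the $(\Lambda,S)$-bimodule $S$. As $E_{S}$ has finite length and $S$ is semisimple, we can choose
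$$0\neq v\in E,\qquad 0\neq\lambda\in\Hom_{S}(E,S),\qquad\text{with}\quad cv=0,\quad\lambda c=0.$$

Let $\partial$ be a $Z$-linear derivation of $F$, extended to $S$. It vanishes on $V$, so it preserves $\Lambda$. We claim that there is an additive map $\nabla:E\rightarrow E$ with
$$\nabla(xu)=x\nabla(u)+\partial(x)u\qquad (x\in\Lambda,\ u\in E).$$
Suppose first that $R$ is finitely generated over its centre. Then $\Lambda$ contains $R[t]/\PP$. A right ideal of $S$ which is stable under left multiplication by a unit is also stable under its inverse, by length. So the sub-bimodules of $S$ are ideals of $S$. Thus $E=S$, and we take $\nabla=\partial$. In the other case, $n!$ is invertible in $F$. The map $\partial$ is a connection on $S$ as a module over $\Lambda\otimes_{\mathbb{Z}}S^{op}$, with respect to the derivation $\partial\otimes 1+1\otimes\partial$. The claim now follows from Lemma \ref{connection}.

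Applying $\nabla$ to the equation $cv=0$ gives $\partial(c)v=-c\nabla(v)$. Applying $\lambda$, we obtain
$$\sum_{i=1}^{s}\partial(t_{i})\,\lambda(w_{i}v)=0.$$
The $Z$-linear derivations of $F$ form an $F$-space of dimension at least $e(\PP)$, and each is determined by its values on the $t_{i}$. Therefore the elements $\lambda(w_{i}v)$ span an $F$-space of dimension at most $s-e(\PP)$.

Suppose that $e(\PP)\geq s-d$, so that this dimension is at most $d$. Choose $j$ with $c_{j}\in\C(Q)$. Then $c_{j}$ is a unit of $S$, so it acts bijectively on $E$, and $\lambda c_{j}\neq 0$. By Lemma \ref{growth}, applied to $v$ and $\lambda c_{j}$, the image of $\Lambda$ in $\End_{S}(E)$ has dimension less than $m$. Since $s_{m}$ is multilinear and alternating, it vanishes on this image. By the choice of $V$, it follows that $c_{j}$ acts as zero on $E$. This is a contradiction.
\end{proof}
\end{proposition}

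\subsection*{Cutting Down}

Suppose now that $\clk(R)$ is finite. For a prime $\PP$ of $R[t]$, put
$$\delta(\PP)=\clk\bigl(R/(\PP\cap R)\bigr)+e(\PP).$$
This nonnegative integer will serve as the dimension of $\PP$.

\begin{lemma}\label{top}
Let $\Z$ be a closed subset of $\Spec R[t]$ on which $\delta\leq b$. Then only finitely many $\PP\in\Z$ have $\delta(\PP)=b$.
\begin{proof}
Suppose that there are infinitely many. For each one, some subset of the variables is a transcendence basis of the field $F$ over $Z$. So there is an infinite set $\mathcal{T}$ of them for which the same subset $t_{T}$ serves. Let $\PP\in\Z$ be an accumulation point of $\mathcal{T}$, and put $Q=\PP\cap R$. The primes containing $\PP$ form a neighbourhood of $\PP$, so we may assume that every member of $\mathcal{T}$ strictly contains $\PP$. For $f\notin\PP$, the primes which do not contain $f$ also form a neighbourhood of $\PP$. Hence $\PP=\bigcap\mathcal{T}$, and
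$$\PP\cap R[t_{T}]=\bigcap_{\PP'\in\mathcal{T}}(\PP'\cap R)[t_{T}]=Q[t_{T}].$$
Thus $e(\PP)\geq e(\PP')$ for all $\PP'\in\mathcal{T}$.

Fix $\PP'\in\mathcal{T}$. If $\PP'\cap R\supsetneq Q$, then $\clk(R/Q)>\clk(R/(\PP'\cap R))$. If $\PP'\cap R=Q$, then the corresponding primes of $Z[t]$ are strictly nested, so $e(\PP)>e(\PP')$. In both cases $\delta(\PP)>\delta(\PP')=b$, a contradiction.
\end{proof}
\end{lemma}

\begin{theorem}\label{avoid}
Let $R$ be a noetherian ring with $\clk(R)\leq d<\infty$, and let $\Omega$ be an $n$-admissible set of prime ideals. Suppose that no $R/P$ with $P\in \Omega$ satisfies $s_{n^{2}d+1}$. If $I$ is a right or left ideal which meets $\C(P)$ for all $P\in\Omega$, then every coset $a+I$ meets $\C(\Omega)$. In particular, $\Omega$ satisfies the intersection condition.
\begin{proof}
The hypotheses are symmetric, so let $I$ be a right ideal. They also pass to the closure of $\Omega$, by Corollary \ref{clopen} and because each prime in the closure lies inside a member of $\Omega$. So we may assume that $\Omega$ is closed. Take $w_{1},\dots,w_{s}$ and $c$ from Proposition \ref{codim}, and put
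$$\Z_{0}=\{\PP\in\Spec_{n}R[t]\mid\PP\cap R\in\Omega,\ c\notin\C(\PP)\}.$$
This set is closed, by Corollary \ref{clopen} for the ring $R[t]$. On it we have $\delta\leq d+(s-d-1)=s-1$.

We now choose central elements $\alpha_{1},\dots,\alpha_{s}$ of $R$ so that $\delta\leq s-1-j$ on the closed set
$$\Z_{j}=\{\PP\in\Z_{j-1}\mid t_{j}-\alpha_{j}\in\PP\}.$$
Suppose that $\Z_{j-1}$ has been constructed. By Lemma \ref{top}, it has only finitely many members with $\delta=s-j$. For each such $\PP$, the set of central $\alpha$ with $t_{j}-\alpha\in\PP$ is empty, or is a coset of the group of central elements in $\PP\cap R$. By admissibility, this subgroup has infinite index in the additive group of the centre. By B.~H.~Neumann's lemma, no group is a finite union of cosets of subgroups of infinite index. Any $\alpha_{j}$ outside these cosets has the required property.

Since $\delta\geq 0$, the set $\Z_{s}$ is empty. For $P\in\Omega$, let $\PP$ be the kernel of the surjection $R[t]\rightarrow R/P$ which sends $t_{j}$ to $\alpha_{j}$. Then $\PP$ has rank at most $n$, lies over $P$, and contains every $t_{j}-\alpha_{j}$. As $\PP\notin\Z_{s}$, we must have $c\in\C(\PP)$. This says that $a+\sum_{j}\alpha_{j}w_{j}\in\C(P)$, as required.
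\end{proof}
\end{theorem}

It follows that any obstruction to the intersection condition can be seen in a single PI factor ring.

\begin{corollary}
Let $R$ be a noetherian ring with $\clk(R)\leq d<\infty$, and let $\Omega$ be $n$-admissible. Let $J$ be the ideal generated by the values of $s_{n^{2}d+1}$, and put $\Omega_{0}=\{P\in\Omega\mid J\subseteq P\}$. If $\Omega_{0}$ satisfies the intersection condition, then so does $\Omega$.
\begin{proof}
Let $I$ be a right ideal which meets $\C(P)$ for all $P\in\Omega$, and choose $a\in I\cap\C(\Omega_{0})$. The right ideal $IJ$ meets $\C(P)$ for all $P\in\Omega\setminus\Omega_{0}$. By Theorem \ref{avoid}, some element of $a+IJ$ lies in $\C(\Omega\setminus\Omega_{0})$. It is congruent to $a$ modulo $J$, so it also lies in $\C(\Omega_{0})$. Left ideals are treated in the same way.
\end{proof}
\end{corollary}

\begin{remark}
The role of noncommutativity is already visible in the example from the introduction. Let $A_{1}$ be the Weyl algebra over a field $k$ of characteristic zero, and let $\xi\in A_{1}\setminus k$. In $A_{1}\otimes_{k} k[x,y]$, the element $x+\xi y$ lies in $(x,y)$, but it lies in no prime of height one. A single noncommutative equation has imposed two central ones.
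\end{remark}

\section{Localizing at Cliques}

We can now construct our localizations.

\begin{theorem}\label{cliques}
Let $R$ be a noetherian ring of finite classical Krull dimension which satisfies the second layer condition. Let $\Omega$ be a clique of bounded Goldie rank, and suppose that one of the following holds:
\begin{itemize}
\item[a.)] For some $P\in \Omega$, the ring $R/P$ has characteristic zero and is not PI.
\item[b.)] $R$ is affine over an infinite field, and $R/P$ is not PI for some $P\in\Omega$.
\item[c.)] $R$ is affine over an infinite field, and the rings $R/P$, for $P\in \Omega$, satisfy a common standard identity.
\end{itemize}
Then $\Omega$ is classically localizable.
\begin{proof}
By Theorem \ref{jat}, it is enough to verify the intersection condition. In cases a.) and b.), Lemma \ref{links} shows that $\Omega$ is $n$-admissible for some $n$, and that no $R/P$ with $P\in\Omega$ is PI. So Theorem \ref{avoid} applies.

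In case c.), let $J$ be the ideal generated by the values of the common identity. Then $J^{2}\subseteq PQ$ for all $P,Q\in\Omega$, so every link within $\Omega$ is a link of $R/J^{2}$. Conversely, links of $R/J^{2}$ are links of $R$. Thus $\Omega$ is a clique of the affine noetherian PI algebra $R/J^{2}$. By Theorems \ref{muller} and \ref{jat}, it satisfies the intersection condition in $R/J^{2}$, and hence in $R$.
\end{proof}
\end{theorem}

\begin{corollary}\label{compprime}
Let $R$ be an affine noetherian algebra of finite Gelfand-Kirillov dimension over an infinite field $k$, satisfying the second layer condition. Suppose that all prime ideals of $R$ and of $R\otimes_{k}\bar{k}$ are completely prime. Then every clique of $R$ is classically localizable.
\begin{proof}
Gelfand-Kirillov dimension drops by at least $1$ on passing from a prime noetherian algebra to a proper factor, so $\clk(R)$ is finite. All primes have rank $1$. If $R/P$ has PI degree $r$, then, being affine, it has a finite dimensional simple factor of PI degree $r$. So $M_{r}(\bar{k})$ is a factor of $R\otimes_{k}\bar{k}$, which forces $r=1$. Hence every clique falls under case b.) or case c.) of Theorem \ref{cliques}.
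\end{proof}
\end{corollary}

\begin{example}
Let $k$ be any field, and suppose that $q\in k^{\times}$ is not a root of unity. Then $k$ is infinite. The prime ideals of the quantum matrix algebra $\mathcal{O}_{q}(M_{r}(k))$ are completely prime \cite{GL}. They are normally separated \cite{CA}, so the second layer condition holds \cite[Theorem 12.17]{GW}. Thus all cliques of $\mathcal{O}_{q}(M_{r}(k))$ are classically localizable; this includes the fields $\mathbb{Q}(q)$ and $\mathbb{F}_{p}(q)$. Corollary \ref{compprime} also recovers Goodearl's theorem \cite{GO} for enveloping algebras of solvable Lie algebras in characteristic zero.
\end{example}

\section{Group Rings}

To apply Theorem \ref{cliques} to group rings, we need to bound both the Goldie ranks and the PI degrees in a clique. The bound on ranks goes back to Brown \cite{BR}, and the methods of this section are the standard ones of Roseblade, Brown and Jategaonkar. We give the argument because we need its more precise conclusion.

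Let $G$ be polycyclic-by-finite. For any commutative noetherian ring $K$, the ring $KG$ is noetherian and satisfies the second layer condition (\cite[Appendix]{JAT}, \cite{BE}). For a field $k$, $\clk(kG)$ is at most the Hirsch length of $G$ \cite[Chapter 6]{MR}. We will use the basic facts about primes in finite normalizing extensions and finite crossed products, in particular that they preserve classical Krull dimension (\cite[Chapter 10]{MR}, \cite[\textsection\textsection 14, 16]{PA}). We also need Roseblade's control theorem.

\begin{theorem}[{\cite[Theorems C1 and C2]{RO}}]\label{roseblade}
The group $G$ has a polycyclic normal subgroup $G_{0}$ of finite index with the following property. Let $k$ be a field and $P_{0}$ a prime ideal of $kG_{0}$. Put $N=\{g\in G_{0}\mid g-1\in P_{0}\}$, and let $\Delta/N$ be the FC-centre of $G_{0}/N$. Then $P_{0}=(P_{0}\cap k\Delta)kG_{0}$.
\end{theorem}

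Let $H$ be a polycyclic group and $L$ a field. For a normal subgroup $N$, let $\omega(N)$ be the kernel of $LH\rightarrow L[H/N]$. For a character $\chi:H\rightarrow L^{\times}$, let $\tau_{\chi}$ be the automorphism of $LH$ given by $h\mapsto\chi(h)h$. If $\Theta$ is a group of characters, we call a finite dimensional $LH$-module \textit{$\Theta$-triangular} if its composition factors are one-dimensional with characters in $\Theta$.

\begin{lemma}\label{twisted}
Let $1=N_{0}\leq\dots\leq N_{r}$ be normal subgroups of $H$ such that each $N_{i}/N_{i-1}$ is abelian and $(N_{i}/N_{i-1})\otimes_{\mathbb{Z}}L$ is $\Theta$-triangular. Let $\mathfrak{a}\supseteq\omega(N_{r})$ be an ideal of $LH$ which is generated modulo $\omega(N_{r})$ by central elements. Suppose that a finitely generated module $M$ has an essential submodule $U$ annihilated by $\mathfrak{a}$. Then $M$ is annihilated by a product of ideals $\tau_{\chi}(\mathfrak{a})$ with $\chi\in\Theta$. The same holds for left modules.
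\begin{proof}
We prove this for modules annihilated by $\omega(N_{i})$, by descending induction on $i$. For $i=r$, it follows from the Artin-Rees property of centrally generated ideals.

Suppose that $M\omega(N_{i-1})=0$. Put $B=N_{i}/N_{i-1}$, and let $\mathfrak{n}$ be the ideal $\omega(B)$ of $L[H/N_{i-1}]$. The Rees ring of $\mathfrak{n}$ is generated by the commutative noetherian Rees ring of the augmentation ideal of $LB$, together with a polycyclic group which normalizes it. So it is noetherian, and $\mathfrak{n}$ has the Artin-Rees property. As $U\mathfrak{n}=0$, a power of $\mathfrak{n}$ annihilates $M$.

Put $M_{j}=\mathrm{ann}_{M}(\mathfrak{n}^{j})$. The inductive hypothesis applies to $M_{1}$. For $j\geq 1$, sending $u$ to the map $b\mapsto u(b-1)$ gives an embedding
$$M_{j+1}/M_{j}\longrightarrow\Hom_{L}(B\otimes_{\mathbb{Z}}L,\,M_{j}/M_{j-1}).$$
It is equivariant for the diagonal action of $H$ on the target, since $(uh)(b-1)=u(hbh^{-1}-1)h$. The target has a finite filtration whose factors are twists of $M_{j}/M_{j-1}$ by characters in $\Theta$. By induction on $j$, every $M_{j+1}/M_{j}$ is annihilated by a product of the required form, and hence so is $M$. The argument for left modules is the same.
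\end{proof}
\end{lemma}

\begin{proposition}\label{bounded}
Let $k$ be a field, $G$ a polycyclic-by-finite group, and $\Omega$ a clique of $kG$. Then $\Omega$ has bounded Goldie rank. If one of the rings $kG/Q$, $Q\in\Omega$, is PI, then they all satisfy a common standard identity. If $k$ has positive characteristic, then $\Omega$ is finite.
\begin{proof}
Fix $P\in\Omega$, and take $G_{0}$ from Theorem \ref{roseblade}. Then $P\cap kG_{0}$ is the intersection of the $G$-conjugates of a prime $P_{0}$. Let $N$ and $\Delta$ be the subgroups attached to $P_{0}$. Since $\Delta/N$ is finitely generated, its centralizer in $G_{0}$ has finite index. Let $D_{1},\dots,D_{r}$ be the factors of the derived series of $G_{0}$. We choose a normal subgroup $H$ of finite index in $G$, contained in that centralizer, a finite Galois extension $L$ of $k$, and a group $\Theta$ of characters, as follows.
\begin{itemize}
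\item In characteristic zero, Mal'cev's theorem on soluble linear groups lets us arrange that $H$ acts triangularly on each $D_{i}\otimes_{\mathbb{Z}}L$. Put $\Theta=\Hom(H,L^{\times})$.
\item In characteristic $p$, we arrange that $H$ acts trivially on each $D_{i}/pD_{i}$. Put $L=k$ and $\Theta=\{1\}$.
\end{itemize}
If $D$ is an $H$-invariant subgroup of some $D_{i}$, then $D\otimes_{\mathbb{Z}}L$ is $\Theta$-triangular. This is clear in characteristic zero. In characteristic $p$, we have $D\cap p^{b}D_{i}\subseteq pD$ for large $b$. So $D/pD$ is a subquotient of $D_{i}/p^{b}D_{i}$, on which $H$ acts unipotently.

Put $\mathfrak{a}=(P_{0}\cap kH)LH$. Distinct cosets of $\Delta\cap H$ in $H$ lie in distinct cosets of $\Delta$. So by Theorem \ref{roseblade}, $P_{0}\cap kH$ is generated by its intersection with $k[\Delta\cap H]$. Moreover $\Delta\cap H$ is central in $H$ modulo $N\cap H$. Thus Lemma \ref{twisted} applies to $\mathfrak{a}$, with the $N_{i}$ obtained by intersecting $N\cap H$ with the derived series of $G_{0}$.

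Let $\F$ be the set of ideals $\tau_{\chi}(\mathfrak{a}^{g})$, for $\chi\in\Theta$ and $g\in G$. It is stable under the $\tau_{\chi}$ and under conjugation by $G$. Call a $kH$-module $M$ \textit{$\F$-nil} if $M\otimes_{k}L$ is annihilated by a product of members of $\F$.

We first show that a finitely generated essential extension $M$ of an $\F$-nil $kH$-module $U$ is $\F$-nil. The module $M\otimes_{k}L$ is an essential extension of $U\otimes_{k}L$ over $kH$, and hence over $LH$. The latter has an essential submodule $U_{1}\oplus\dots\oplus U_{l}$ in which each $U_{i}$ is annihilated by a single member of $\F$. So $M\otimes_{k}L$ embeds in a direct sum of finitely generated essential extensions of the $U_{i}$. Now apply Lemma \ref{twisted}, transported by the appropriate automorphisms of $LH$.

The same is true if $U\subseteq M$ is an essential extension of finitely generated $kG$-modules. To see this, choose a $kH$-submodule $M'$ maximal subject to $M'\cap U=0$. Then $M/M'$ is an essential extension of $U$ over $kH$, so it is $\F$-nil. The intersection of the finitely many $M'g$ is a $kG$-submodule which meets $U$ trivially, so it is zero. Hence $M$ embeds in a finite direct sum of conjugates of $M/M'$, and is $\F$-nil.

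Call a prime $Q$ of $kG$ $\F$-nil if $(Q\cap kH)LH$ contains a product of members of $\F$. The prime $P$ is $\F$-nil. Given a link $Q\rightsquigarrow Q'$, there is a finitely generated uniform module $M$, with a nonzero submodule $U$ annihilated by $Q'$, such that $M/U$ has annihilator $Q$ \cite[Theorem 12.2]{GW}. So if $Q'$ is $\F$-nil, then so is $Q$. The converse follows on using left modules. We conclude that every $Q\in\Omega$ is $\F$-nil.

Let $Q\in\Omega$, and put $\mathfrak{q}=Q\cap kH$. The ideal $\mathfrak{q}LH$ is semiprime. Its minimal primes are conjugate under $G\times\mathrm{Gal}(L/k)$, so there are at most $[G:H][L:k]$ of them. Let $Q'$ be one of them. It contains a member of $\F$, and by Theorem \ref{jat},
$$\clk(LH/Q')=\clk(kG/Q)=\clk(kG/P)=\clk(LH/\mathfrak{a}).$$
So $Q'$ is minimal over that member of $\F$. Therefore $Q'=\tau_{\chi}(P')$, where $\chi\in\Theta$ and $P'$ is one of the finitely many primes minimal over a conjugate of $\mathfrak{a}$. In particular, only finitely many rings $LH/Q'$ occur, up to isomorphism.

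It follows that the Goldie rank of $LH/\mathfrak{q}LH$ is bounded independently of $Q$, and hence so is that of $kH/\mathfrak{q}$. Inverting the regular elements of $kH/\mathfrak{q}$, we see that $\Q(kG/Q)$ is a factor of the artinian crossed product
$$\Q(kH/\mathfrak{q})*(G/H).$$
This ring is free of rank $[G:H]$ over $\Q(kH/\mathfrak{q})$, so $\rank(Q)$ is bounded.

If one $kG/Q$ is PI, they all are, by Lemma \ref{links}. The rings $LH/Q'$ which occur are then PI of bounded degree, and so are the rings $\Q(kH/\mathfrak{q})$. The crossed product embeds in the ring of $[G:H]\times[G:H]$ matrices over $\Q(kH/\mathfrak{q})$, so the rings $kG/Q$ satisfy a common standard identity.

Finally, in positive characteristic $\Theta$ is trivial, so only finitely many ideals $\mathfrak{q}$ occur. Each of the artinian crossed products has finitely many primes, so $\Omega$ is finite.
\end{proof}
\end{proposition}

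\begin{theorem}\label{grouprings}
Let $K$ be a commutative noetherian ring and $G$ a polycyclic-by-finite group. Then every clique of $KG$ is classically localizable.
\begin{proof}
Let $\Omega$ be a clique. By Lemma \ref{links}, the prime $\mathfrak{p}=P\cap K$ is the same for all $P\in\Omega$. Let $k$ be the field of fractions of $K/\mathfrak{p}$. The primes of $KG$ lying over $\mathfrak{p}$ correspond to the primes of $kG$; let $\Omega_{k}$ correspond to $\Omega$. By Lemma \ref{links} again, a link between distinct members of $\Omega$ is a link of $(K/\mathfrak{p})G$, and so it localizes to a link of $kG$. Conversely, links of $kG$ pull back to links of $KG$. Thus $\Omega_{k}$ is a clique of $kG$.

If $k$ has positive characteristic, then $\Omega_{k}$ is a finite set of incomparable primes, by Proposition \ref{bounded} and Theorem \ref{jat}. If $k$ has characteristic zero, then $kG$ is affine over an infinite field, and Proposition \ref{bounded} places $\Omega_{k}$ in case b.) or case c.) of Theorem \ref{cliques}. Either way, $\Omega_{k}$ satisfies the intersection condition.

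Let $I$ be a one-sided ideal of $KG$ which meets $\C(P)$ for all $P\in\Omega$. The $k$-span of its image in $kG$ contains an element of $\C(\Omega_{k})$. Clearing a denominator from $K\setminus\mathfrak{p}$ and lifting to $I$ gives an element of $I\cap\C(\Omega)$. Theorem \ref{jat} completes the proof.
\end{proof}
\end{theorem}

\section{Minimal Injective Resolutions}

For a prime $P$, let $E_{P}$ be the tame indecomposable injective module with assassinator $P$. Let $\mu^{i}(P,M)$ be the multiplicity of $E_{P}$ in the $i^{th}$ term of the minimal injective resolution of $M$. We follow \cite{VY} for the notions of grade $j_{R}$, grade-symmetry and weak bifiniteness.

Uncountability enters the no-holes theorem \cite[Theorem 5.4]{VY} through a projectivity criterion of Warfield. For modules of finite projective dimension over a classical localization, the following lemma can take its place.

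\begin{lemma}\label{rigid}
Let $\Omega$ be a classically localizable clique in a noetherian ring $R$, and put $X=\C(\Omega)$ and $T=R_{X}$. Let $M\neq0$ be a finitely generated $T$-module of finite projective dimension $q$. Then $\Tor_{i}^{T}(M,T/P_{X})\neq 0$ for some $P\in\Omega$ if and only if $0\leq i\leq q$.
\begin{proof}
As $T/P_{X}$ is simple artinian, $\Ext^{i}_{T}(M,T/P_{X})$ is the dual of $\Tor_{i}^{T}(M,T/P_{X})$, so we may work with $\Ext$. These groups vanish for $i>q$. The finitely generated left module $\Ext^{q}_{T}(M,T)$ is nonzero, so it has a simple quotient, with annihilator $P_{X}$ say. Then
$$\Ext^{q}_{T}(M,T/P_{X})\cong T/P_{X}\otimes_{T}\Ext^{q}_{T}(M,T)\neq0.$$
Since $M$ has a simple quotient, the case $i=0$ is also clear.

Suppose that $1\leq i<q$ and that $\Ext^{i}_{T}(M,-)$ vanishes on all simple modules. Then it vanishes on every module which is a union of submodules of finite length. As $\Omega$ is classically localizable, this class of modules is closed under injective hulls, as well as under quotients. By dimension shifting, $\Ext^{q}_{T}(M,-)$ also vanishes on this class, which is a contradiction.
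\end{proof}
\end{lemma}

\begin{theorem}
Let $R$ be an Auslander-Gorenstein, grade-symmetric, weakly bifinite ring which satisfies the second layer condition. Let $\Omega$ be a clique of bounded Goldie rank satisfying one of the conditions a.), b.), c.) of Theorem \ref{cliques}. Then $X=\C(\Omega)$ is an Ore set, and $j=j_{R}(R/P)$ is independent of $P\in\Omega$. If $M$ is a finitely generated module of finite injective dimension, then $\mu^{i}(P,M)\neq0$ for some $P\in\Omega$ if and only if
$$M_{X}\neq0\qquad\text{and}\qquad j-\pd(M_{X})\leq i\leq j.$$
\begin{proof}
The grade of $R/P$ increases strictly along chains of primes and is at most the injective dimension of $R$. So $\clk(R)$ is finite, and $\Omega$ is classically localizable by Theorem \ref{cliques}. Put $T=R_{X}$.

The results of \cite{VY} are now available. The module $M$ has finite flat dimension (Proposition 1.5 there). We have $\mu^{i}(P,M)\neq0$ if and only if $\Ext^{i}_{R}(R/P,M)\otimes_{R}T\neq0$ (Lemma 5.1), and this module is isomorphic to $\Ext^{i}_{T}(T/P_{X},M_{X})$ (Proposition 4.1 and Theorem 4.3). Finally, $j$ is independent of $P$, and there is a permutation $D$ of $\Omega$ such that $\Ext^{i}_{T}(T/P_{X},M_{X})\neq0$ if and only if $\Tor^{T}_{j-i}(M_{X},T/D(P)_{X})\neq0$ (Proposition 1.10). The result follows from Lemma \ref{rigid}.
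\end{proof}
\end{theorem}

\section{An Example}

In group rings the bound on Goldie ranks was automatic. We show that this is not so in general, even for algebras which satisfy all our other hypotheses.

\begin{proposition}
There is an affine noetherian $\mathbb{C}$-algebra of finite Gelfand-Kirillov dimension which satisfies the second layer condition and has a clique of unbounded Goldie rank.
\begin{proof}
Let $\Gamma$ be the Heisenberg group, generated by $x$, $y$ and the central element $z=[x,y]$, and put $\Lambda=\mathbb{C}\Gamma$. Let $\phi$ be the endomorphism of $\Gamma$ given by $x\mapsto x^{2}$, $y\mapsto y^{2}$, $z\mapsto z^{4}$. Its image has finite index. Let $B$ be the $\Lambda$-bimodule $\Lambda$ with the left action twisted by $\phi$, and let $R=\Lambda\oplus B$ with $B^{2}=0$. Since $B$ is finitely generated on both sides, $R$ is affine and noetherian of finite Gelfand-Kirillov dimension. It has the same prime factor rings as $\Lambda$, so it satisfies the second layer condition \cite[Theorem 12.6]{GW}.

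Let $Y$ be a simple left $\Lambda$-module on which $\Gamma$ acts through a finite $2$-group. Let $Y'$ be a simple summand of the pullback of $Y$ along $\phi$, and let $Q$ and $P$ be the annihilators of $Y$ and $Y'$. The left module $B/BQ$ is a direct sum of copies of this pullback, so $PB+BQ\neq B$. Hence the ideal $(P\cap Q)\oplus(PB+BQ)$ gives a link $P\oplus B\rightsquigarrow Q\oplus B$ in $R$.

The pullback of $Y$ along a large power of $\phi$ is a trivial representation. So repeating this step joins $Q\oplus B$ to the augmentation ideal of $R$. For each $i$, there is such a module $Y$ of dimension $2^{i}$, on which $z$ acts by a primitive $2^{i}$-th root of unity. Thus the clique of the augmentation ideal contains primes of rank $2^{i}$ for all $i$.
\end{proof}
\end{proposition}

\begin{Ques}
Let $R$ be an affine noetherian algebra of finite Gelfand-Kirillov dimension which satisfies the second layer condition. Are its cliques of unbounded Goldie rank classically localizable?
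\end{Ques}

Our proof uses the bound on ranks in Corollary \ref{clopen} and in Lemma \ref{growth}, and we do not know the answer even over $\mathbb{C}$.

\end{document}
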